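\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Yc}{\mathscr{Y}}
\newcommand{\pr}{{\rm pr}}

\title{Exceptional Sets and Limit Sets for Tangent Cones of Positive Closed Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U40, 32U25, 32C30}
\keywords{positive closed current, tangent cone, limit set, Lelong number, tangent current}

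\begin{document}
\begin{abstract}
We determine the ways in which a positive closed current can fail to have tangent cones. On a compact K\"ahler or Stein manifold, a set consists of the points where some current of bidimension $(p,p)$ has no tangent cone if and only if it is a $G_{\delta\sigma}$ subset of a countable union of analytic sets of dimension at most $p-1$. At a single point, every compact connected family of conic currents with a common Lelong number is a limit set. This extends the theorems of Kiselman and Blel-Demailly-Mouzali from bidegree $(1,1)$ to all bidegrees. We also describe all families of limit sets along a submanifold on which the Lelong number is constant, and compare tangent cones with the tangent currents of Dinh-Sibony.
\end{abstract}
\maketitle

\section{Introduction}

The infinitesimal behavior of a positive closed current $T$ at a point $x$ is described by its dilations about $x$. Their limits form the \emph{limit set} $\Lc(T,x)$. When this set has only one element, that element is the \emph{tangent cone} of $T$ at $x$. The points with no tangent cone form the \emph{exceptional set} $\Nc(T)$. By the work of Thie and King (\cite{Thie}, \cite{King}), $\Nc(T)$ is empty when $T$ is given by an analytic set. Harvey asked in \cite{Harvey77} whether it is always empty.\medskip

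Kiselman answered in the negative, and described the possible limit sets of plurisubharmonic functions (\cite{Kiselman}). Blel-Demailly-Mouzali characterized the limit sets of $(1,1)$-currents. They also proved that a Dini condition on the projective mass forces the tangent cone to exist, and that this condition is sharp (\cite{BDM}). Blel studied the exceptional set in bidegree $(1,1)$ (\cite{Blel}; see the account in \cite[Section 2.6]{Rashkovskii}). More recently, uniqueness criteria were obtained by Bellettini on almost complex manifolds (\cite{Bellettini}), and by Nguyen-Truong and Chen-Nguyen-Shao for tangent currents along submanifolds (\cite{NT}, \cite{CNS}). The last paper also contains examples of non-uniqueness in higher bidegree.\medskip

The failure of Harvey's conjecture leaves two questions: which sets are exceptional sets, and which families of currents are limit sets? To our knowledge, no characterization of exceptional sets was known for $p\ge2$, even in bidegree $(1,1)$, and limit sets had been characterized only in bidegree $(1,1)$. In this paper we answer both questions. Recall that a $G_{\delta\sigma}$ set is a countable union of $G_\delta$ sets.

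\begin{theorem}\label{thm:exceptional}
Let $X$ be a compact K\"ahler manifold or a Stein manifold of dimension $n$, and let $1\le p\le n-1$. For $E\subset X$, the following are equivalent:
\begin{enumerate}
\item $E=\Nc(T)$ for some positive closed current $T$ of bidimension $(p,p)$ on $X$;
\item $E$ is a $G_{\delta\sigma}$ set contained in a countable union of analytic subsets of $X$ of dimension at most $p-1$.
\end{enumerate}
If (2) holds, $T$ can be chosen strongly positive. If moreover $E$ lies in one analytic set $A$ of dimension at most $p-1$, then $T$ can be chosen smooth outside $A$.
\end{theorem}

For $p=1$, the exceptional sets are the countable sets. For $p\ge2$, they keep no trace of the analytic structure of Siu's level sets beyond the inclusion in (2). For instance, a Cantor set or a disc in a line of $\P^3$ is the exceptional set of a $(1,1)$-current that is smooth outside the line.\medskip

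For the second question, let $\nu(T,x,r)$ be the projective mass of $T$ in the ball $B(x,r)$, and let $\nu(T,x)$ be the Lelong number.

\begin{theorem}\label{thm:point}
Let $X$ be a K\"ahler manifold of dimension $n$, fix coordinates centered at $x\in X$, and let $1\le q\le n-1$. A set $K$ of currents on $\C^n$ is the limit set at $x$ of a positive closed $(q,q)$-current $T$ on $X$ if and only if $K$ is a non-empty compact connected set of positive closed conic $(q,q)$-currents with the same Lelong number at $0$.

Given such a $K$ and a bounded Borel function $\eta\ge0$ with $\eta(r)\to0$ as $r\to0$, one can choose $T$ smooth outside $x$ and such that, for small $r_0>0$,
\begin{align}\label{eq:dini}
\int_0^{r_0}\eta(r)\,\frac{\nu(T,x,r)-\nu(T,x)}{r}\,dr<\infty.
\end{align}
\end{theorem}

By \cite{BDM}, the condition \eqref{eq:dini} with $\eta\equiv1$ reduces $K$ to a point. Thus any weakening of this kind puts no restriction at all on the limit set.\medskip

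Theorem \ref{thm:point} comes from a version with parameters. Write $\C^n=\C^l\times\C^m$ with coordinates $(z,w)$, and let $1\le q\le m-1$. Let $\Cc$ be the compact convex set of positive closed $(q,q)$-currents of mass one on $\P^{m-1}$. For $S\in\Cc$, let $\widehat S$ be the pull-back of $S$ by $\pi(z,w)=[w]$, extended trivially to $\C^n$. Let $V$ be a bounded open subset of $\C^l$ (a point if $l=0$), identified with $V\times\{0\}$.

\begin{theorem}\label{thm:field}
Let $T$ be a positive closed $(q,q)$-current near $V$ with $\nu(T,z)=1$ for all $z\in V$. Then there is a continuous map $\gamma:V\times[0,\infty)\to\Cc$ such that
\begin{align}\label{eq:cluster}
\Lc(T,z)=\big\{\widehat S:\ S\textrm{ is a cluster value of }\gamma(z,t)\textrm{ as }t\to\infty\big\}\quad\textrm{for all }z\in V.
\end{align}
Conversely, for every continuous $\gamma:V\times[0,\infty)\to\Cc$, there is a positive closed $(q,q)$-current $T$ on $V\times\{|w|<1\}$, smooth outside $V$, with $\nu(T,\cdot)=1$ on $V$ and satisfying \eqref{eq:cluster}.
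\end{theorem}

In particular, when the tangent cone exists at every point of $V$, it can depend on the point as an arbitrary pointwise limit of continuous maps $V\to\Cc$, and in no other way.\medskip

Finally, Dinh-Sibony introduced in \cite{DS18} tangent currents along a submanifold, obtained by dilating the normal directions only. Their uniqueness does not imply the existence of a single tangent cone on the submanifold, as the case $E=V$ below shows.

\begin{theorem}\label{thm:DS}
Let $V$ be a submanifold of dimension $l$ of a compact K\"ahler manifold $X$ of dimension $n$, and let $1\le l<p<n$. For every $G_{\delta\sigma}$ set $E\subset V$, there is a positive closed current $T$ of bidimension $(p,p)$ on $X$ with $\Nc(T)=E$ which has a unique tangent current along $V$.
\end{theorem}

We outline the two constructions. As in \cite{Kiselman} and \cite{BDM}, we move slowly from one cone to the next on the scale $\log|w|$. In bidegree $(1,1)$, one can do this by gluing plurisubharmonic potentials. In higher bidegree, we interpolate potential forms of smooth strictly positive currents on $\P^{m-1}$. The interpolation creates error terms of no definite sign. We absorb them in
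\begin{align*}
\big(dd^c(\log|w|+\varphi)\big)^q-\big(dd^c\log|w|\big)^q,
\end{align*}
where the plurisubharmonic function $\varphi$ grows so slowly that it is invisible in every tangent cone.\medskip

For Theorem \ref{thm:exceptional}, near a smooth piece $\{w=0\}$ of an analytic set, we use the potential
\begin{align*}
\tfrac12\log\big(e^{2f}|w_1|^2+|w_2|^2+\cdots+|w_m|^2\big)-\sqrt{-\log|w|}.
\end{align*}
The function $f$ is a sum of small wells of depth one, and a point becomes exceptional when it lies in infinitely many of them. On a compact manifold, the curvature needed to create all the wells at once is not available. We therefore give each well its own range of values of $\log|w|$, so that the same bounded amount of curvature serves for all of them. The class $G_{\delta\sigma}$ appears for the same reason as in the classical theorem of Hahn and Sierpi\'nski on divergence sets of sequences of continuous functions (\cite{Sierpinski}).\medskip

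Section \ref{sec:cones} collects the properties of tangent cones that we need. Theorems \ref{thm:field} and \ref{thm:point} are proved in Section \ref{sec:limit}, Theorem \ref{thm:exceptional} in Section \ref{sec:exceptional}, and Theorem \ref{thm:DS} in Section \ref{sec:DS}.\medskip

\noindent{\bf Notations.} We normalize $d^c$ so that $dd^c=\frac{i}{\pi}\partial\bar\partial$. The integers $p$ and $q=n-p$ denote the dimension and the codimension of a current. Positivity is meant in the weak sense. All statements remain true, with the same proofs, if it is understood in the strong sense throughout. We put $\alpha=dd^c\log|w|$. The Fubini-Study form $\omega_F$ on $\P^{m-1}$ is normalized by $\pi^*\omega_F=\alpha$.

\section{Tangent Cones}\label{sec:cones}

Let $T$ be a positive closed current of bidimension $(p,p)$, $1\le p\le n-1$, on an open subset of $\C^n$. Put
\begin{align*}
h_{x,r}(\zeta)=x+r\zeta,\qquad T_{x,r}=h_{x,r}^*T,\qquad \nu(T,x,r)=r^{-2p}\int_{B(x,r)}T\wedge\big(\tfrac12dd^c|\zeta|^2\big)^p.
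\end{align*}
We use the following standard results; see \cite[Chapter III]{Demailly} in addition to the references given.
\begin{itemize}
\item[(F1)] (Lelong) For $0<r'<r$, we have
$$\nu(T,x,r)-\nu(T,x,r')=\int_{r'\le|\zeta-x|<r}T\wedge(dd^c\log|\zeta-x|)^p.$$
So $\nu(T,x,r)$ decreases to $\nu(T,x)$ as $r\to0$. If $T_k\to T$, then $\limsup\nu(T_k,x)\le\nu(T,x)$.
\item[(F2)] (\cite{BDM}) If $T$ is defined on $\C^n$ and $\nu(T,a,r)$ is independent of $r$, then $T$ is \emph{conic with vertex $a$}. That is, it is the pull-back of a positive closed current on $\P^{n-1}$ by the projection from $a$. The mass of the latter current is $\nu(T,a)$. Conic currents have vertex $0$ unless otherwise stated.
\item[(F3)] (\cite{Harvey74}) Let $A$ be an analytic set of dimension less than $p$. Then $T$ has no mass on $A$. A positive closed current of bidimension $(p,p)$ defined outside $A$ has locally finite mass near $A$, and its trivial extension is closed.
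\item[(F4)] (\cite{Siu}) On any complex manifold, $T=\sum c_j[A_j]+R$, where $c_j>0$, the $A_j$ are irreducible of dimension $p$, and $R$ is positive and closed. For each $c>0$, the set $\{\nu(R,\cdot)\ge c\}$ is analytic of dimension less than $p$.
\end{itemize}
Since $\nu(T_{x,r},0,R)=\nu(T,x,rR)$, the currents $T_{x,r}$ have locally bounded mass as $r\to0$.

\begin{definition}
The limit set $\Lc(T,x)$ is the set of limits on $\C^n$ of the sequences $T_{x,r_k}$ with $r_k\to0$. The exceptional set $\Nc(T)$ is the set of $x$ for which $\Lc(T,x)$ has more than one element.
\end{definition}

By (F2), every element of $\Lc(T,x)$ is conic with Lelong number $\nu(T,x)$. In particular, $\Lc(T,x)=\{0\}$ if $\nu(T,x)=0$. If $\Phi$ is a change of coordinates, then $h_{\Phi(x),r}^{-1}\circ\Phi\circ h_{x,r}$ converges locally uniformly to $d\Phi_x$. Hence $\Nc(T)$ is well-defined on manifolds.

\begin{remark}\label{rmk:small}
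Suppose that positive closed currents of bidimension $(p,p)$ have locally bounded mass and converge outside an analytic set of dimension less than $p$. By (F3), they converge everywhere to the trivial extension of the limit.
\end{remark}

\begin{lemma}\label{lem:sum}
Let $T=\sum_kT_k$ be a convergent series of positive closed currents of bidimension $(p,p)$. If the sets $\Nc(T_k)$ are pairwise disjoint, then $\Nc(T)=\bigcup_k\Nc(T_k)$.
\end{lemma}

\begin{proof}
Fix $x$ and a small $r_0$. For $rR\le r_0$, we have
\begin{align*}
\nu\Big(\sum_{k>N}(T_k)_{x,r},0,R\Big)\le\sum_{k>N}\nu(T_k,x,r_0),
\end{align*}
and the right hand side tends to $0$ as $N\to\infty$. So, if every $T_k$ has a tangent cone at $x$, then so does $T$. If $x\in\Nc(T_j)$, the same argument shows that $T-T_j$ has a tangent cone at $x$. Hence $T$ has none.
\end{proof}

The next lemma is a variant of the theorem of Thie and King, which is the case $N=0$, $\beta=1$. Its proof is the usual deformation to the normal cone.

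\begin{lemma}\label{lem:direct}
Let $U\subset\C^n$ be open and let $\pr:U\times\P^N\to U$ be the projection. Let $Y\subset U\times\P^N$ be an analytic set of pure dimension and $\beta$ a smooth form on $U\times\P^N$. If $T=\pr_*(\beta\wedge[Y])$ is positive and closed of bidimension $(p,p)$, then $\Nc(T)=\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in U$, and let $\phi$ be a test form supported in $B(0,R)$. Put $F(r,\zeta,\xi)=(x+r\zeta,\xi)$ for small $r\in\C$, $\zeta\in B(0,R)$ and $\xi\in\P^N$. Let $\Yc$ be the union of the components of $F^{-1}(Y)$ not contained in $\{r=0\}$. It has pure dimension $\dim Y+1$, and $r$ is non-constant on each of its components. Hence $a\mapsto\log|r-a|$ is continuous with values in $L^1_{loc}(\Yc)$, and the slices
$$[\Yc_a]=dd^c\big(\log|r-a|\,[\Yc]\big)$$
depend continuously on $a$. For $a>0$, we have $\langle T_{x,a},\phi\rangle=\langle[\Yc_a],F^*\beta\wedge\phi(\zeta)\rangle$. This converges as $a\to0$.
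\end{proof}

\begin{proposition}\label{prop:necessary}
In Theorem \ref{thm:exceptional}, (1) implies (2).
\end{proposition}

\begin{proof}
Write $T$ as in (F4). By Lemmas \ref{lem:direct} and \ref{lem:sum}, we have $\Nc(T)=\Nc(R)$. This set is contained in $\bigcup_k\{\nu(R,\cdot)\ge1/k\}$, a countable union of analytic sets of dimension less than $p$.

Let $U$ be a relatively compact open subset of a chart, and let $(\phi_k)$ be a dense sequence of test forms on $\C^n$. The functions $F_k(x,r)=\langle T_{x,r},\phi_k\rangle$ are continuous for $x\in U$ and $0<r<r_k$, say. We have
\begin{align*}
\Nc(T)\cap U=\bigcup_{k,a\ge1}\ \bigcap_{b\ge1}\ \bigcup_{r,r'<r_k/b}\big\{x\in U:|F_k(x,r)-F_k(x,r')|>1/a\big\}.
\end{align*}
The sets in braces are open. Since countably many $U$ cover $X$, the set $\Nc(T)$ is $G_{\delta\sigma}$.
\end{proof}

\section{Limit Sets}\label{sec:limit}

We use the notation of Theorem \ref{thm:field}. Since $p=l+m-q>l$, (F3) and Remark \ref{rmk:small} apply to $\{w=0\}$. Each $\widehat S$ is the product of $\C^l$ with a conic current on $\C^m$, so it is conic with Lelong number one. By Remark \ref{rmk:small}, the map $S\mapsto\widehat S$ is continuous on $\Cc$.

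Fix a sequence $(\phi_k)$ of test forms on the unit ball of $\C^n$, uniformly dense among those of sup norm at most one. For a current $T$ of finite mass on this ball, put $\iota(T)=(2^{-k}\langle T,\phi_k\rangle)_k\in\ell^2$. The map $S\mapsto\iota(\widehat S)$ is an affine homeomorphism of $\Cc$ onto a compact convex subset of $\ell^2$. We give $\Cc$ the induced distance $d$.

\subsection{Cylindrical cones} We first prove the direct assertion of Theorem \ref{thm:field}. The following lemma is the usual dimension reduction argument.

\begin{lemma}\label{lem:cylinder}
If $\nu(T,\cdot)=1$ on $V$ and $z\in V$, then every element of $\Lc(T,z)$ is of the form $\widehat S$ with $S\in\Cc$.
\end{lemma}

\begin{proof}
Let $T_\infty=\lim T_{z,r_k}$ and $a\in\C^l\times\{0\}$. For large $k$, we have $\nu(T_{z,r_k},a)=1$, so $\nu(T_\infty,a)\ge1$ by (F1). On the other hand, $\nu(T_\infty,0,R)=1$ for all $R$, and therefore $\nu(T_\infty,a,R)\le(1+|a|/R)^{2p}$. By monotonicity, $\nu(T_\infty,a,R)=1$ for all $R$. So $T_\infty$ is conic with vertex $a$.

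On $\{w\ne0\}$, the contraction of $T_\infty$ with the radial vector field centered at $a$, and with its conjugate, therefore vanishes. As $a$ varies, these fields span the tangent spaces to the fibers of $\pi$. These fibers are connected and $T_\infty$ is closed. Hence $T_\infty=\pi^*S$ on $\{w\ne0\}$ for a positive closed current $S$. By (F3), $T_\infty=\widehat S$. The mass of $S$ is $\nu(T_\infty,0)=1$.
\end{proof}

\begin{proof}[Proof of the direct assertion of Theorem \ref{thm:field}]
Choose a continuous function $r(z)>0$ on $V$ such that $T$ is defined on $B(z,2r(z))$. The map $b(z,t)=\iota(T_{z,r(z)e^{-t}})$ is continuous. For fixed $z$, it has relatively compact image, and its cluster set as $t\to\infty$ is $\iota(\Lc(T,z))$. Let $\gamma$ be the composition of $b$ with the nearest point projection of $\ell^2$ onto the image of $\Cc$. This projection is continuous, and it fixes the cluster values of $b(z,\cdot)$ by Lemma \ref{lem:cylinder}. So \eqref{eq:cluster} holds.
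\end{proof}

\subsection{Realization of a family of paths}\label{subsec:construction} Let $\gamma:V\times[0,\infty)\to\Cc$ be continuous. Fix a smooth increasing function $\theta:\R\to[0,1]$ which equals $0$ near $(-\infty,1]$ and $1$ near $[2,\infty)$.

\begin{lemma}\label{lem:smooth}
There are smooth real $(q-1,q-1)$-forms $U_i$ on $\P^{m-1}$ with $\int U_i\wedge\omega_F^{m-q}=0$, and smooth functions $\lambda_i$ on $\C^l\times\R$, such that
\begin{align*}
S(z,t):=\omega_F^q+\sum_i\lambda_i(z,t)\,dd^cU_i
\end{align*}
has the following properties.
\begin{enumerate}
\item Each $\lambda_i$ has compact support in $V\times(1,\infty)$. For every $t_0$, only finitely many of these supports meet $\{t\le t_0\}$.
\item For each $j\ge1$, there is $0<\varepsilon_j\le1$ such that $S(z,t)-\varepsilon_j\omega_F^q$ is positive for $t\le j+1$.
\item For each $z\in V$, we have $d(S(z,t),\gamma(z,t))\to0$ as $t\to\infty$.
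\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over automorphisms of $\P^{m-1}$ close to the identity shows that smooth forms are dense in $\Cc$. Taking convex combinations with $\omega_F^q$, we may require them to dominate a positive multiple of $\omega_F^q$.

Choose a locally finite partition of unity $(\chi_i)$ on $V\times(0,\infty)$ with compact supports, and such forms $S_i$, so that $d(S_i,\gamma(z,t))<1/t$ on the support of $\chi_i$. By the $dd^c$-lemma, $S_i=\omega_F^q+dd^cU_i$. We normalize $U_i$ by subtracting a multiple of $\omega_F^{q-1}$. Let $e\ge1$ be a smooth exhaustion function of $V$, and put $\lambda_i(z,t)=\theta(t/e(z))\chi_i(z,t)$.

Then (1) holds. The form $S(z,t)$ is a convex combination of $\omega_F^q$ and the $S_i$, which gives (2). For $t\ge2e(z)$ it equals $\sum\chi_iS_i$, which gives (3).
\end{proof}

We work on $W=V\times\{0<|w|<1\}$ and put $s=-\log|w|>0$, so that $dd^cs=-\alpha$. Let $\omega_z=dd^c|z|^2$. Choose $R_0\ge1$ with $|z|<R_0$ on $V$, and put
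\begin{align*}
\rho=|z|^2-3R_0^2-1,\qquad \Psi(t)=\Big(\frac{t}{1+t}\Big)^{1/2}\quad(t>0).
\end{align*}
Direct differentiation gives
\begin{align}\label{eq:Psi}
0<\Psi\le t^{1/2},\qquad 0<\Psi'\le t^{-1/2},\qquad 0<-\Psi''\le t^{-3/2},\qquad (\Psi')^2\le\Psi\,|\Psi''|.
\end{align}

Let $K_j\ge1$ and $s_j$, $j\ge1$, be numbers to be chosen, subject to
\begin{align}\label{eq:sj}
s_j\ge\max\{3s_{j-1},4^jK_j^2\},\qquad s_0=1.
\end{align}
Put $\Psi_j(s)=\Psi(s/s_j)$, $\Phi=\sum_jK_j\Psi_j$ and $\varphi=\rho\,\Phi(s)$. Since $K_js_j^{-1/2}\le2^{-j}$, the series converges with all derivatives locally on $(0,\infty)$, and
\begin{align}\label{eq:Phi}
0<\Phi\le s^{1/2},\qquad 0<\Phi'\le s^{-1/2},\qquad 0<-\Phi''\le s^{-3/2}.
\end{align}

\begin{lemma}\label{lem:sigma}
For every $j$, we have on $W$
\begin{align*}
\alpha+dd^c\varphi\ \ge\ \sigma_j:=\alpha+\tfrac12K_j\big(\Psi_j\,\omega_z+|\Psi_j''|\,ds\wedge d^cs\big),
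\end{align*}
and $\sigma_j$ is positive definite.
\end{lemma}

\begin{proof}
We compute
\begin{align}\label{eq:ddc}
dd^c(\rho\Psi_j)=\Psi_j\omega_z+\Psi_j'(d\rho\wedge d^cs+ds\wedge d^c\rho)+|\rho|\big(|\Psi_j''|\,ds\wedge d^cs+\Psi_j'\alpha\big).
\end{align}
We have $d\rho\wedge d^c\rho\le R_0^2\omega_z$. By the Cauchy-Schwarz inequality and \eqref{eq:Psi}, the second term is at least $-\frac12\Psi_j\omega_z-2R_0^2|\Psi_j''|\,ds\wedge d^cs$. As $|\rho|\ge2R_0^2+1$, we get
$$dd^c(\rho\Psi_j)\ge\tfrac12\big(\Psi_j\omega_z+|\Psi_j''|\,ds\wedge d^cs\big)\ge0.$$
Summing gives the inequality. The forms $\alpha$, $\omega_z$ and $ds\wedge d^cs$ are semipositive with no common kernel.
\end{proof}

Define a smooth change of time by $\tau(s)=1$ for $s\le s_1$, and
$$\tau(s)=j+\theta(s/s_j)\qquad\textrm{for }s_j\le s\le s_{j+1}.$$
It is increasing and takes all values in $[1,\infty)$. Put $\widetilde\lambda_i=\lambda_i(z,\tau(s))$ and
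\begin{align}\label{eq:T}
\widetilde U=\sum_i\widetilde\lambda_i\,\pi^*U_i,\qquad T=(\alpha+dd^c\varphi)^q+dd^c\widetilde U.
\end{align}
Then $T$ is a smooth closed real form on $W$, and $\widetilde U=0$ for $s\le s_1$. We write
\begin{align}\label{eq:split}
T=\big((\alpha+dd^c\varphi)^q-\alpha^q\big)+\widetilde S+\Ec,\qquad \widetilde S=\alpha^q+\sum_i\widetilde\lambda_i\,\pi^*dd^cU_i.
\end{align}
The error $\Ec$ consists of the terms of $dd^c\widetilde U$ in which some $\widetilde\lambda_i$ is differentiated.

\begin{lemma}\label{lem:error}
There are constants $M_j$, independent of the sequences $(K_i)$ and $(s_i)$, such that
\begin{align*}
|\Ec|_{\sigma_j}\le2M_jK_j^{-1/2}\qquad\textrm{for }s_j\le s\le s_{j+1}.
\end{align*}
\end{lemma}

\begin{proof}
We take norms with respect to $\sigma_j$, and let $C$ denote constants depending only on $n$ and $\theta$. Since $\Psi_j\ge1/2$ in this range, $|dz_k|\le CK_j^{-1/2}$. The derivatives of $\tau$ vanish unless $s\le2s_j$, and there $|\Psi_j''|\ge(Cs_j^2)^{-1}$. So $|ds|\le Cs_jK_j^{-1/2}$ there, and
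\begin{align*}
|d\tau|\le CK_j^{-1/2},\qquad |dd^c\tau|=|\tau''ds\wedge d^cs-\tau'\alpha|\le C(K_j^{-1}+s_j^{-1}).
\end{align*}
By Lemma \ref{lem:smooth}(1), only finitely many $i$ occur in this range. For them, $d\widetilde\lambda_i$, $d^c\widetilde\lambda_i$ and $dd^c\widetilde\lambda_i$ are $O(K_j^{-1/2}+s_j^{-1})$, with constants depending only on $C$ and $\|\lambda_i\|_{C^2}$. Since $\sigma_j\ge\alpha$, the norms of $\pi^*U_i$, $\pi^*dU_i$ and $\pi^*d^cU_i$ are bounded in terms of $\|U_i\|_{C^1}$. Finally, $s_j^{-1}\le K_j^{-1/2}$.
\end{proof}

We enlarge $M_j$ so that it also bounds the Lipschitz constant of $(z,t)\mapsto S(z,t)$ on $\{t\le j+2\}$, for the sup norm on forms. Recall that the $q$-th power of a Hermitian form $\sigma$ lies in the interior of the strongly positive cone. So there is $c_0=c_0(n)\in(0,1)$ such that $\sigma^q+\Ec'$ is strongly positive for every real $(q,q)$-form $\Ec'$ with $|\Ec'|_\sigma\le c_0$. We now choose $K_j$ with
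\begin{align}\label{eq:Kj}
2M_jK_j^{-1/2}\le c_0\varepsilon_j/j,
\end{align}
and then any $s_j$ satisfying \eqref{eq:sj}.

\begin{proof}[Proof of the converse assertion of Theorem \ref{thm:field}]
We first check that $T$ is positive. For $s\le s_1$, this follows from Lemma \ref{lem:sigma}. Let $s_j\le s\le s_{j+1}$. If $a\ge b\ge0$ are $(1,1)$-forms, then $a^q-b^q$ is strongly positive. So \eqref{eq:split} and Lemmas \ref{lem:smooth} and \ref{lem:sigma} give
\begin{align*}
T\ \ge\ \varepsilon_j(\sigma_j^q-\alpha^q)+\varepsilon_j\alpha^q+\Ec\ =\ \varepsilon_j\sigma_j^q+\Ec.
\end{align*}
The last form is strongly positive by Lemma \ref{lem:error} and \eqref{eq:Kj}. By (F3), $T$ extends to a positive closed current on $V\times\{|w|<1\}$.\medskip

Fix $z_0\in V$ and a compact set $L\subset\{w\ne0\}$, and write $h_r=h_{z_0,r}$ and $s(r)=-\log r$. The forms $\alpha$, $ds$ and $d^cs$ are invariant under $h_r$. On $L$, we have
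$$s\circ h_r=s(r)+O(1),\qquad h_r^*\omega_z=r^2\omega_z,\qquad h_r^*d\rho=O(r).$$
By \eqref{eq:ddc} and \eqref{eq:Phi}, $h_r^*dd^c\varphi\to0$ uniformly on $L$. In particular, $h_r^*\sigma_j$ is bounded on $L$, uniformly in $j$ and in small $r$. Lemma \ref{lem:error} and \eqref{eq:Kj} then give $h_r^*\Ec\to0$ on $L$.

Suppose that $s_j\le s(r)\le s_{j+1}$ with $j$ large. Then $r\le1/s_j$, and $\tau\circ s\circ h_r-\tau(s(r))=O(1/s_j)$ on $L$. Therefore
\begin{align*}
h_r^*\widetilde S-\pi^*S\big(z_0,\tau(s(r))\big)=O(M_j/s_j)\quad\textrm{on }L,
\end{align*}
and $M_j/s_j\to0$ by \eqref{eq:sj} and \eqref{eq:Kj}. Thus
$$T_{z_0,r}-\pi^*S\big(z_0,\tau(s(r))\big)\to0\qquad\textrm{on }\{w\ne0\}.$$
As $r\to0$, the parameter $\tau(s(r))$ tends to infinity and takes all large values. By Remark \ref{rmk:small} and Lemma \ref{lem:smooth}(3), we obtain \eqref{eq:cluster}. Since every $\widehat S$ has Lelong number one, $\nu(T,z_0)=1$.
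\end{proof}

\subsection{Limit sets at a point} We now take $l=0$ and $m=n$.

\begin{proof}[Proof of Theorem \ref{thm:point}]
The case of zero Lelong number is trivial, so we normalize the Lelong number to be one. By (F2), we may regard $K$ as a subset of $\Cc$. The cluster set of a continuous path in a compact metric space is non-empty, compact and connected. So the condition is necessary by Theorem \ref{thm:field}.

Conversely, let $K\subset\Cc$ be non-empty, compact and connected, and fix $S_0\in K$. For each $k$, there is a finite $1/k$-dense chain in $K$ from $S_0$ to $S_0$, with steps shorter than $1/k$. Concatenating these chains and joining consecutive points by segments, we get a path $\gamma$ in $\Cc$ with cluster set $K$. The current $T$ in \eqref{eq:T} then has limit set $K$ at $0$.\medskip

We next arrange \eqref{eq:dini}. Here $\rho$ is a negative constant. With $\delta=|\rho|\Phi'$, we have
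$$\alpha+dd^c\varphi=(1+\delta)\alpha-\delta'\,ds\wedge d^cs.$$
Since $\alpha^n=0$ outside $0$, degree considerations give
\begin{align*}
T\wedge\alpha^p=ds\wedge d^cs\wedge\Big(-q(1+\delta)^{q-1}\delta'\,\alpha^{n-1}+\sum_i(\lambda_i\circ\tau)''\,\pi^*(U_i\wedge\omega_F^p)\Big).
\end{align*}
The sum over $i$ contributes nothing to the integral over a spherical shell, by the normalization of $U_i$. So (F1) gives, for $s=-\log r\ge1$,
\begin{align*}
\nu(T,0,r)-1=(1+\delta(s))^q-1\le C\Phi'(s).
\end{align*}
For $r_0\le1/e$, the integral in \eqref{eq:dini} is therefore at most
\begin{align*}
C\sum_jK_j\int_{1/s_j}^\infty\eta(e^{-s_jt})\,\Psi'(t)\,dt.
\end{align*}
The function $\Psi'$ is integrable on $(0,\infty)$. By dominated convergence, the $j$-th term tends to $0$ as $s_j\to\infty$. Since $s_j$ is chosen after $K_j$ and may be arbitrarily large, we can make the series converge.\medskip

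It remains to pass to $X$. Let $\chi$ be a cut-off function supported in the chart and in $\{|w|<1\}$, equal to $1$ on a ball $B(0,r_1)$. Take $s_1>-\log r_1$, so that $\widetilde U$ is supported in this ball. For a sufficiently large K\"ahler form $\omega$, the form
\begin{align*}
T'=\big(\omega+dd^c[\chi(\log|w|+\varphi)]\big)^q+dd^c\widetilde U
\end{align*}
is positive and closed on $X\setminus\{x\}$, and it extends to $X$ by (F3). Near $x$, the difference $T'-T$ is a positive combination of the currents $\omega^k\wedge(\alpha+dd^c\varphi)^{q-k}$ with $1\le k\le q$. The second factor is positive and closed of bidimension $(p+k,p+k)$, so its mass in $B(0,r)$ is $O(r^{2p+2})$. Hence $\nu(T'-T,x,r)=O(r^2)$. So $T'$ has the same limit set as $T$ and satisfies \eqref{eq:dini}.
\end{proof}

\section{Exceptional Sets}\label{sec:exceptional}

Let $X$ be as in Theorem \ref{thm:exceptional}, and let $A\subset X$ be an analytic set of dimension at most $p-1$. Near a regular point of $A$, choose coordinates $(z,w)\in\C^l\times\C^m$ on the unit ball in which $A=\{w=0\}$. Note that $m\ge q+1\ge2$. Let $\B_k$ be the ball of radius $k/20$ in this chart. The main step is the following special case of the theorem.

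\begin{proposition}\label{prop:Gdelta}
For every $G_\delta$ set $G\subset A\cap\B_1$, there is a strongly positive closed current $T$ of bidimension $(p,p)$ on $X$, smooth outside $A$, with $\Nc(T)=G$.
\end{proposition}

\subsection{A reference current} We glue local generators of the ideal of $A$ in the usual way (cf. \cite[Lemma 2.1]{DP}). Choose a locally finite open cover $(W_k)_{k\ge0}$ of $X$ with $W_0=\B_3$, and finite systems $g^{(k)}$ of generators of the ideal of $A$ on $W_k$, with $g^{(0)}=w$. Choose smooth functions $0\le\theta_k\le1$ with compact support in $W_k$ and with no common zero. We can arrange that $\theta_0=1$ and $\theta_k=0$, $k\ge1$, on $\B_2$. Put
\begin{align*}
\psi=\tfrac12\log\sum_k\theta_k^2|g^{(k)}|^2.
\end{align*}
After multiplying the $g^{(k)}$, $k\ge1$, by small constants, we have $\psi<-1$ on $X$. Moreover, $\psi=\log|w|$ on $\B_2$. Let $\kappa(t)=-\sqrt{-t}$.

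\begin{lemma}\label{lem:reference}
There is a K\"ahler form $\omega$ on $X$ such that $\Omega:=\omega+dd^c\psi\ge0$ outside $A$. The forms
\begin{align*}
T_0=\Omega^q\qquad\textrm{and}\qquad T_1=(\omega+dd^c\kappa(\psi))\wedge\Omega^{q-1}
\end{align*}
extend to positive closed currents on $X$, and $\Nc(T_0+T_1)=\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in X$. Choose $k$ with $\theta_k(x)\ne0$, and write $g=g^{(k)}=(g_0,\ldots,g_N)$. On a neighborhood $U$ of $x$, the other generators are holomorphic linear combinations of the $g_i$. So $e^{2\psi(y)}=H_y(g(y))$, where $H_y$ is a smooth family of positive definite Hermitian forms on $\C^{N+1}$.

The form $\beta=\frac12dd^c\log H_y(\xi)$ is smooth on $U\times\P^N$ and positive definite along $\P^N$. Outside $A$, $dd^c\psi$ is its pull-back by $y\mapsto(y,[g(y)])$. Hence $dd^c\psi$ is locally bounded below by a smooth form. On a compact K\"ahler or Stein manifold, every continuous real $(1,1)$-form is dominated by a K\"ahler form. This gives $\omega$.

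If $Y$ is the closure of the graph of $[g]$, then the trivial extension of $T_0$ is $\pr_*((\omega+\beta)^q\wedge[Y])$ on $U$. By Lemma \ref{lem:direct}, $\Nc(T_0)=\emptyset$.

It remains to show that $T_1$ is positive with zero Lelong numbers. For a smooth convex increasing function $k$ on $(-\infty,-1]$ with $k'\le1$, we have outside $A$
\begin{align}\label{eq:convex}
\omega+dd^ck(\psi)=(1-k'(\psi))\,\omega+k'(\psi)\,\Omega+k''(\psi)\,d\psi\wedge d^c\psi\ge0.
\end{align}
We apply this to $\kappa$ and to $\kappa_2(t)=-(-t)^{3/4}$. By (F3), $T_1$ and $T_2=(\omega+dd^c\kappa_2(\psi))\wedge\Omega^{q-1}$ extend to positive closed currents. Both $\kappa'/\kappa_2'$ and $\kappa''/\kappa_2''$ tend to $0$ at $-\infty$. So, for every $\varepsilon>0$, \eqref{eq:convex} gives
$$T_1\le\omega\wedge\Omega^{q-1}+\varepsilon T_2\qquad\textrm{near }A.$$
The mass of $\Omega^{q-1}$ in a ball of radius $r$ is $O(r^{2p+2})$, so $\omega\wedge\Omega^{q-1}$ has zero Lelong numbers. Hence $\nu(T_1,x)\le\varepsilon\nu(T_2,x)$ for every $x\in A$ and every $\varepsilon>0$.
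\end{proof}

\subsection{Wells} Let $G$ be as in Proposition \ref{prop:Gdelta}. By Lemma \ref{lem:reference}, we may assume that it is non-empty.

\begin{lemma}\label{lem:wells}
There are balls $B_j=B(a_j,\rho_j)\Subset\B_1$ with $\rho_j\to0$, and smooth functions $-1\le\varphi_j\le0$ supported in $B_j$, such that:
\begin{enumerate}
\item $dd^c\varphi_j\ge-\omega$;
\item if $x\in G$, then $\varphi_j(x)=-1$ for infinitely many $j$;
\item if $x\notin G$, then $x\in B(a_j,2\rho_j)$ for only finitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(a,\rho)\Subset\B_1$, and let $\chi\ge0$ be a cut-off function supported in this ball and equal to $1$ near $a$. For a small $c>0$, the function $v=c\chi\log(|\cdot-a|/\rho)$ is non-positive and satisfies $dd^cv\ge-\omega$. Let $\mu$ be a smooth convex function with $\mu(t)=-1$ for $t\le-3/2$ and $\mu(t)=t$ for $t\ge-1/2$. Then $\varphi_{a,\rho}=\mu(v)$ is smooth, takes values in $[-1,0]$, is supported in $B(a,\rho)$, satisfies (1), and equals $-1$ near $a$.

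Write $G=\bigcap_kO_k$, where the $O_k\subset\B_1$ are open and decreasing. Cover $O_k$ by compact sets $F_{k,i}$ contained in open sets $N_{k,i}\Subset O_k$, where the family $(N_{k,i})_i$ is locally finite in $O_k$. For each $(k,i)$, choose $\rho<1/(k+i)$ so that $B(a,2\rho)\subset N_{k,i}$ for all $a\in F_{k,i}$. By compactness, finitely many of the sets $\{\varphi_{a,\rho}=-1\}$ with $a\in F_{k,i}$ cover $F_{k,i}$. We arrange all the functions so obtained in one sequence.

A point of $G$ lies in one of these sets for each $k$, which gives (2). A point outside $G$ lies in only finitely many $O_k$, hence in only finitely many $N_{k,i}$. This gives (3).
\end{proof}

Let $M_j\ge1$ bound both $|d\varphi_j|$ and the ratio of $d\varphi_j\wedge d^c\varphi_j$ to $\omega$. Fix a smooth function $b:\R\to[0,1]$ supported in $(-3,-1)$ with $b(-2)=1$. For a large constant $C_1$, choose numbers $L_j$ with
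\begin{align}\label{eq:Lj}
L_j\ge C_1M_j^2,\qquad L_{j+1}\ge4L_j,\qquad e^{-L_j}\le\rho_j/j.
\end{align}
On $\B_2\setminus A$, put
\begin{align*}
f=\sum_jb(\psi/L_j)\,\varphi_j.
\end{align*}
The $j$-th term is supported in $B_j\cap\{-3L_j<\psi<-L_j\}$, and these sets are pairwise disjoint. So $f$ is smooth, $-1\le f\le0$, and $f=0$ outside $\B_1$.

\begin{lemma}\label{lem:f}
If $C_1$ is large enough, then $dd^c(f+\kappa(\psi))\ge-2\omega$ on $\B_2\setminus A$.
\end{lemma}

\begin{proof}
Here $dd^c\psi=\alpha$, so $dd^c\kappa(\psi)=\kappa'\alpha+\kappa''d\psi\wedge d^c\psi\ge0$. It is enough to work where $-3L_j<\psi<-L_j$. There, for some absolute constant $c>0$,
\begin{align*}
dd^c\kappa(\psi)\ge cL_j^{-1/2}\alpha+cL_j^{-3/2}d\psi\wedge d^c\psi.
\end{align*}
With $b$, $b'$ and $b''$ evaluated at $\psi/L_j$, we have
\begin{align*}
dd^cf=b\,dd^c\varphi_j+\frac{b'}{L_j}(d\psi\wedge d^c\varphi_j+d\varphi_j\wedge d^c\psi)+\varphi_j\Big(\frac{b''}{L_j^2}\,d\psi\wedge d^c\psi+\frac{b'}{L_j}\,\alpha\Big).
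\end{align*}
By the Cauchy-Schwarz inequality, the middle term is at least
$$-M_j^{-1}d\varphi_j\wedge d^c\varphi_j-M_j(b')^2L_j^{-2}d\psi\wedge d^c\psi.$$
Hence, with $C$ depending only on $b$,
\begin{align*}
dd^cf\ge-2\omega-CL_j^{-1}\alpha-CM_jL_j^{-2}\,d\psi\wedge d^c\psi.
\end{align*}
As $L_j\ge C_1M_j^2$, the last two terms are absorbed by $dd^c\kappa(\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gdelta}]
Write $w=(w_1,w')$, and define a smooth function $u$ on $X\setminus A$ by
\begin{align*}
u=\begin{cases}\frac12\log\big(e^{2f}|w_1|^2+|w'|^2\big)+\kappa(\psi)&\textrm{on }\B_2\setminus A,\\ \psi+\kappa(\psi)&\textrm{outside }\overline{\B}_1\cup A.\end{cases}
\end{align*}
The two formulas agree on the overlap. On $\B_2\setminus A$, we have $u=\frac12\log(e^{2v_1}+e^{2v_2})$, where
$$v_1=\log|w_1|+f+\kappa(\psi),\qquad v_2=\log|w'|+\kappa(\psi).$$
Both functions are $2\omega$-plurisubharmonic by Lemma \ref{lem:f}, and hence so is $u$. Elsewhere, $2\omega+dd^cu\ge0$ by \eqref{eq:convex}. So
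\begin{align}\label{eq:final}
T=(2\omega+dd^cu)\wedge\Omega^{q-1}
\end{align}
is a smooth strongly positive closed form on $X\setminus A$. It extends to $X$ by (F3). Outside $\overline\B_1$, it equals $T_0+T_1$. By Lemma \ref{lem:reference}, $\Nc(T)\subset A\cap\overline\B_1$.\medskip

Let $x\in A\cap\B_2$. For $c\in[-1,0]$, put
\begin{align*}
u_c=\tfrac12\log\big(e^{2c}|w_1|^2+|w'|^2\big),\qquad \Sigma_c=dd^cu_c\wedge\alpha^{q-1}.
\end{align*}
As $r\to0$, we have $h_{x,r}^*\omega\to0$, $h_{x,r}^*dd^c\kappa(\psi)\to0$ and $h_{x,r}^*\Omega\to\alpha$ locally uniformly on $\{w\ne0\}$. Suppose that $f\circ h_{x,r_k}\to c$ locally uniformly on $\{w\ne0\}$. Then $(u-\kappa(\psi))\circ h_{x,r_k}-\log r_k\to u_c$ in the same sense. Integrating by parts and using Remark \ref{rmk:small}, we obtain $T_{x,r_k}\to\Sigma_c$.

We claim that $\Sigma_0\ne\Sigma_{-1}$. Otherwise, the smooth function $v=u_{-1}-u_0$ on $\P^{m-1}$ satisfies $dd^cv\wedge\omega_F^{q-1}=0$. As $q\le m-1$, it is then harmonic, hence constant. This is false since $m\ge2$.

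It remains to examine $f\circ h_{x,r}$ on a compact set $L\subset\{w\ne0\}$. On $L$, we have $\psi\circ h_{x,r}=\log r+O(1)$.\medskip

Suppose that $x\notin G$. For all large $j$, the distance from $x$ to $B_j$ is at least $\rho_j$. If $b(\psi/L_j)$ is non-zero at a point of $h_{x,r}(L)$, then $r\le Ce^{-L_j}\le C\rho_j/j$. For $j$ large, $h_{x,r}(L)$ is then disjoint from $B_j$. Each of the finitely many remaining terms of $f$ vanishes on $h_{x,r}(L)$ for small $r$. So $f\circ h_{x,r}=0$ on $L$ for small $r$, and $T$ has the tangent cone $\Sigma_0$ at $x$.\medskip

Suppose that $x\in G$. For $r_j=e^{-7L_j/2}$, the values of $\psi$ on $h_{x,r_j}(L)$ lie between $-L_{j+1}$ and $-3L_j$ when $j$ is large. So $f\circ h_{x,r_j}=0$ on $L$, and $\Sigma_0\in\Lc(T,x)$.

Now take $r_j=e^{-2L_j}$, where $j$ runs over the infinitely many indices with $\varphi_j(x)=-1$. On $h_{x,r_j}(L)$, we have
$$b(\psi/L_j)=1+O(1/L_j),\qquad \varphi_j=-1+O(M_jr_j).$$
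So $f\circ h_{x,r_j}\to-1$, and $\Sigma_{-1}\in\Lc(T,x)$. Hence $\Nc(T)=G$.
\end{proof}

\subsection{General exceptional sets}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
By Proposition \ref{prop:necessary}, only the construction remains. Let $E$ satisfy (2). Every analytic set is the union of the regular parts of its iterated singular loci. So $E$ is covered by countably many sets of the form $A\cap\B_1$ considered above. These sets are $G_\delta$. Hence $E=\bigcup_jH_j$, where each $H_j$ is a $G_\delta$ set contained in one of them.

We make this union disjoint. The complement of $H_1\cup\cdots\cup H_{j-1}$ is an increasing union of closed sets $F_{j,i}$, with $F_{j,0}=\emptyset$. The sets $H_j\cap(F_{j,i}\setminus F_{j,i-1})$ are $G_\delta$, are pairwise disjoint, and have union $E$. Enumerate them as $(G_k)$.

Proposition \ref{prop:Gdelta} gives currents $T^{(k)}$ with $\Nc(T^{(k)})=G_k$. If the constants $c_k>0$ decrease fast enough, the series $T=\sum c_kT^{(k)}$ converges locally in mass. Then $\Nc(T)=E$ by Lemma \ref{lem:sum}.

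If $E$ lies in one analytic set $A$ of dimension at most $p-1$, all the analytic sets used can be taken inside $A$. We then choose the $c_k$ so that the series also converges in $C^\infty_{loc}(X\setminus A)$.
\end{proof}

\section{Tangent Currents along Compact Submanifolds}\label{sec:DS}

Let $V$ be a submanifold of a compact K\"ahler manifold $X$, and let $T$ be a positive closed current on $X$. In a chart $(z,w)$ with $V=\{w=0\}$, put $D_r(z,w)=(z,rw)$ for $r\in\C^*$. By \cite[Section 4]{DS18}, the currents $D_r^*T$ have locally bounded mass as $r\to0$, and the tangent currents of $T$ along $V$ are given in these charts by the limits along sequences $r_k\to0$. So the tangent current is unique if $D_r^*T$ converges in each chart of a finite cover of $V$. When $\dim V<p$, it suffices by Remark \ref{rmk:small} to check convergence on $\{w\ne0\}$.

\begin{proof}[Proof of Theorem \ref{thm:DS}]
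We take $A=V$ throughout Section \ref{sec:exceptional}, and first consider one of the currents \eqref{eq:final}. In a chart as above, $e^{2\psi}=H_{z,w}(w)$ for a smooth family of Hermitian forms which is positive definite along $V$. So, as $r\to0$,
$$\psi\circ D_r-\log|r|\to\tfrac12\log H_{z,0}(w)\qquad\textrm{in }C^\infty_{loc}(\{w\ne0\}).$$
It follows that $D_r^*\omega$ and $D_r^*\Omega$ converge in the same sense, and that $D_r^*dd^c\kappa(\psi)\to0$. Hence $D_r^*(T_0+T_1)$ converges on $\{w\ne0\}$.

We have $T=T_0+T_1+dd^c(v\,\Omega^{q-1})$, where $v=u-\psi-\kappa(\psi)$. The function $v$ takes values in $[-1,0]$ and vanishes outside
$$\bigcup_j\big(B_j\cap\{-3L_j<\psi<-L_j\}\big).$$
Let $L\subset\{w\ne0\}$ be compact. For small $r$, the set $D_r(L)$ meets at most one of these pieces, and its index $j$ tends to infinity as $r\to0$. Thus, on $L$, the function $v\circ D_r$ vanishes unless $z$ lies in a set of diameter $O(\rho_j)$. Since $l\ge1$ and $\rho_j\to0$, we get $v\circ D_r\to0$ in $L^1(L)$. Therefore $D_r^*T$ converges on $\{w\ne0\}$.\medskip

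Now consider the series $T=\sum c_kT^{(k)}$ in the proof of Theorem \ref{thm:exceptional}. In each chart of the finite cover, exhaust $\{w\ne0\}$ by compact sets. For each such set $L$, choose $r_L>0$ so that $D_r(L)$ stays in a fixed compact subset of the chart for $|r|\le r_L$. By what precedes, the mass of $D_r^*T^{(k)}$ on $L$ is bounded for $0<|r|\le r_L$.

We decrease $c_k$ so that $c_k$ times this bound is at most $2^{-k}$ for the first $k$ of these compact sets. Then the series $\sum c_kD_r^*T^{(k)}$ converges on each of them, uniformly in $r$. So $D_r^*T$ converges on $\{w\ne0\}$ as $r\to0$. Hence $T$ has a unique tangent current along $V$, and $\Nc(T)=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellettini} C. Bellettini, \emph{Tangent cones to positive-$(1,1)$ De Rham currents}, J. Reine Angew. Math. 709 (2015), 15--50.

\bibitem{Blel} M. Blel, \emph{Sur le c\^one tangent \`a un courant positif ferm\'e}, J. Math. Pures Appl. (9) 72 (1993), 517--536.

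\bibitem{BDM} M. Blel, J.-P. Demailly and M. Mouzali, \emph{Sur l'existence du c\^one tangent \`a un courant positif ferm\'e}, Ark. Mat. 28 (1990), 231--248.

\bibitem{CNS} Z. Chen, V.-A. Nguyen and G. Shao, \emph{Uniqueness of tangent currents for positive plurisubharmonic currents}, arXiv:2612.12647.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, open-content book, 2012.

\bibitem{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) 159 (2004), 1247--1274.

\bibitem{DS18} T.-C. Dinh and N. Sibony, \emph{Density of positive closed currents, a theory of non-generic intersections}, J. Algebraic Geom. 27 (2018), 497--551.

\bibitem{Harvey74} R. Harvey, \emph{Removable singularities for positive currents}, Amer. J. Math. 96 (1974), 67--78.

\bibitem{Harvey77} R. Harvey, \emph{Holomorphic chains and their boundaries}, Proc. Sympos. Pure Math. 30, Part 1, Amer. Math. Soc., 1977, 309--382.

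\bibitem{King} J. R. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971), 185--220.

\bibitem{Kiselman} C. O. Kiselman, \emph{Tangents of plurisubharmonic functions}, International Symposium in Memory of Hua Loo Keng, Vol. II, Springer, 1991, 157--167.

\bibitem{NT} V.-A. Nguyen and T. T. Truong, \emph{Uniqueness of tangent currents for positive closed currents}, arXiv:2502.06532.

\bibitem{Rashkovskii} A. Rashkovskii, \emph{Singularities of plurisubharmonic functions and positive closed currents}, arXiv:math/0108159.

\bibitem{Sierpinski} W. Sierpi\'nski, \emph{Sur l'ensemble des points de convergence d'une suite de fonctions continues}, Fund. Math. 2 (1921), 41--49.

\bibitem{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{Thie} P. Thie, \emph{The Lelong number of a point of a complex analytic set}, Math. Ann. 172 (1967), 269--312.

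\end{thebibliography}
\end{document}
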